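\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{mdframed}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\D}{{\rm d}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
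\newcommand{\cC}{\mathcal{C}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{\bf Maximal dissipation for the Euler system of gas dynamics:
a proof by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feireisl, J\"ungel, and Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a proved that a
dissipative solution of the isentropic Euler system which is maximal in the
sense of Dafermos has no energy defect, and is therefore a weak solution.
Their argument rests on the global existence theory for dissipative solutions.
We give a short self-contained proof in which that theory is replaced by one
separation of convex sets. No approximate problem is solved and no Young
measure is used. The proof covers every adiabatic exponent $\gamma>1$, every
bounded Lipschitz domain, all finite energy data, and any positive value of the
constant linking the Reynolds stress to the energy defect.
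\end{abstract}

{\small\noindent
{\bf 2020 Mathematics Subject Classification:} 35Q31, 76N10 (primary);
35D99, 49N15 (secondary)}

\section{Introduction}
\label{i}

An inviscid gas in a bounded container $\Omega\subset\R^d$, with density $\vr$
and momentum $\vm$, is governed in the isentropic regime by the
\emph{Euler system}
\begin{align}
\partial_t\vr+\Div\vm&=0, \label{i1}\\
\partial_t\vm+\Div\left(\frac{\vm\otimes\vm}{\vr}\right)+\Grad p(\vr)&=0,
\qquad p(\vr)=a\vr^\gamma,\ a>0,\ \gamma>1, \label{i2}
\end{align}
supplemented by
\begin{equation}\label{i3}
(\vr,\vm)(0,\cdot)=(\vr_0,\vm_0),\qquad \vm\cdot\vn|_{\partial\Omega}=0.
\end{equation}
A \emph{dissipative solution} is allowed to carry an additional positive
semi-definite Reynolds stress in \eqref{i2}. It also comes with a
non-increasing total energy $\cE(t)$. The excess of $\cE$ over the energy of
$(\vr,\vm)$, called the energy defect, must dominate the stress.

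\subsection{Dafermos' criterion}

DiPerna \cite{DiP} conjectured that measure-valued solutions which dissipate
as much as possible are weak solutions. Feireisl, J\"ungel, and
Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite[Theorem 3.3]{FJL} confirmed this for
\eqref{i1}--\eqref{i3} when dissipation is compared locally in time, as
proposed by Dafermos \cite{Daf}. Their result is Theorem \ref{dT} below. For
the complete Euler system see \cite{FLY} and the survey \cite{Fei}.

The proof in \cite{FJL} has two ingredients:
\begin{itemize}
\item {\bf Continuation.} Every finite energy state is the initial value of a
global dissipative solution whose total energy does not exceed the energy of
that state.
\item {\bf Restart.} If the defect is positive at a time $T$, continuation from
the state at $T$ produces a competitor with smaller total energy.
\end{itemize}
The restart takes a few lines, and we keep it. A similar device was used for
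incompressible fluids by Lasarzik \cite{Las}. All the analysis lies in the
continuation, which \cite{FJL} quotes from Breit, Feireisl, and Hofmanov\'a
\cite{BFH}.

\subsection{Earlier constructions}

In \cite{BFH}, solutions are obtained as limits of approximate ones, and the
limit is described by a Young measure and four concentration measures. The
setting is periodic, and the passage to \eqref{i3} is left to a remark in
\cite[Remark 2.6]{FJL}. Eiter and Lasarzik \cite{EL}, who also work on the
torus, dispense with Young measures. They discretize time, solve a saddle point
problem at each step, let the step tend to zero, and then recover the Reynolds
stress from the resulting variational inequality. Their scheme has been extended
to abstract evolution equations in \cite{ELS}.

\subsection{A separation argument}

Our purpose is to remove the approximation altogether. Once the momentum flux is
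regarded as an unknown, the field equations are linear, and the remaining
conditions define a compact convex set. By separation, it is then enough to
satisfy \emph{one inequality for one test function $\Phi$ at a time}, with a
trajectory that may depend on $\Phi$.

Such a trajectory can be written down. At each time $t$, take the state that
maximizes the pairing with $\Phi(t)$ among all states of energy at most $K$. The
flux term in the weak formulation becomes a divergence, and the term with
$\partial_t\Phi$ becomes the time derivative of the maximum. What is left has
the right sign whenever the initial energy is at most $K$. This is Lemma
\ref{cL1}, the new point of the paper. Vacuum and rough data need no
regularization, and the boundary enters the computation only through the
Gauss--Green formula.

\subsubsection{Comparison with other duality methods}

Several ingredients are borrowed. The flux is an independent unknown in the
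subsolutions of De Lellis and Sz\'ekelyhidi \cite{DLS}, and Lemma \ref{cL2} is
the usual lower semi-continuity argument for such objects. The cancellation
\eqref{c4} expresses conservation of energy in Godunov's variables \cite{God}.
It is the structural hypothesis of Eiter and Lasarzik \cite{EL}, whose saddle
point problem for a single time step is the closest antecedent of our argument.
The differentiation of the maximum is the envelope theorem, see e.g.\ \cite{MS}.

Convex duality on the whole space--time cylinder was introduced for the Cauchy
problem by Brenier \cite{Bre}. Vorotnikov \cite{Vor} developed it for
compressible fluids and solved the dual problem for continuous data without
vacuum. For incompressible flows, Armegioiu \cite{Arm} dualizes an energy
constraint imposed at each time, while obtaining the existence of subsolutions
from a Galerkin scheme. Here duality itself produces the solution, on the whole
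half-line at once.

\bigskip

Section \ref{w} fixes the notation and the notion of solution. Section \ref{c}
contains the separation argument, and the main result is proved in Section
\ref{d}. We rely only on textbook analysis. No result of the papers cited above
is used.

\section{Dissipative solutions}
\label{w}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain and
$q=\frac{2\gamma}{\gamma+1}\in(1,\gamma)$.

\subsection{Energy and flux}

We write $U=(\vr,\vm)$ and $P(\vr)=\frac{a}{\gamma-1}\vr^\gamma$. For $\vr>0$,
let
\[
E(U)=\frac{|\vm|^2}{2\vr}+P(\vr),\qquad
\bF(U)=\frac{\vm\otimes\vm}{\vr}+p(\vr)\mathbb{I}.
\]
We put $E(0)=0$, $\bF(0)=0$, and $E=\infty$ at all remaining points. Then $E$ is
convex and l.s.c.\ on $\R^{1+d}$. For functions on $\Omega$, set
\[
\pair{U}{\Phi}=\int_\Omega U\cdot\Phi\dx,\qquad
e(U)=\int_\Omega E(U)\dx,\qquad B_K=\{U\mid e(U)\le K\}.
\]
The \emph{energy ball} $B_K$ is convex. It is bounded in
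$L^q(\Omega;\R^{1+d})$ by H\"older's inequality and closed by Fatou's lemma,
hence weakly compact. With
\[
r_0=\min\left\{\frac12,\frac1{d(\gamma-1)}\right\},
\]
the functions
\begin{equation}\label{w1}
\begin{aligned}
\bF(U):(\xi\otimes\xi)&=\frac{|\vm\cdot\xi|^2}{\vr}+p(\vr)|\xi|^2,
\qquad \xi\in\R^d,\\
G(U):=E(U)-r_0\,{\rm trace}\,\bF(U)&=
\Big(\frac12-r_0\Big)\frac{|\vm|^2}{\vr}
+\Big(\frac1{\gamma-1}-dr_0\Big)p(\vr),
\end{aligned}
\end{equation}
which vanish at $U=0$, are non-negative, convex, and l.s.c.\ on the convex set
$\{E<\infty\}$.

We denote by $\mathcal{M}$ the space of finite measures on $\Ov\Omega$ with
values in $\R^{d\times d}_{\rm sym}$. For a positive semi-definite
$\cR\in\mathcal{M}$ we write $\cR\ge0$ and
$\|\cR\|={\rm trace}\,\cR(\Ov\Omega)$.

\subsection{Definition of maximal dissipative solutions}

A \emph{test function} is a pair
$\Phi=(\psi,\bfphi)\in C^1_c([0,\infty)\times\Ov\Omega;\R^{1+d})$ with
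$\bfphi\cdot\vn|_{\partial\Omega}=0$. We say that
\[
U\in C([0,\infty);W^{-\ell,2}(\Omega;\R^{1+d})),\ \ell>d,\qquad
\cR\in L^\infty_{\rm weak-(*)}(0,\infty;\mathcal{M}),\ \cR\ge0,
\]
with $e(U)\in L^\infty(0,\infty)$, \emph{solve the field equations} if the
flux $\bS=\bF(U)\dx+\cR$ satisfies
\begin{equation}\label{w2}
\Big[\pair{U}{\Phi}\Big]_{t=\tau_1}^{t=\tau_2}
=\int_{\tau_1}^{\tau_2}\left(\pair{U}{\partial_t\Phi}
+\int_\Omega\vm\cdot\Grad\psi\dx
+\int_{\Ov\Omega}\Grad\bfphi:\D\bS\right)\dt
\end{equation}
for all test functions and all $0\le\tau_1\le\tau_2$. Both sides of \eqref{w2}
are additive in the time interval. Consequently, one solution followed up to a
time $T$, and continued by another one starting from $U(T)$, solves the field
equations again.

\begin{mdframed}
\begin{Definition}[{\bf Maximal dissipative solution}]\label{wD}
Fix $r>0$ and data with $e(U_0)\le\cE_0<\infty$. A pair $(U,\cE)$ is a
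\emph{dissipative solution} if:
\begin{enumerate}
\item $U(0)=U_0$, and $U$ solves the field equations with some stress $\cR$;
\item $\cE:[0,\infty)\to[0,\infty)$ is non-increasing and left-continuous, with
$\cE(0)=\cE_0$;
\item the energy defect satisfies
\begin{equation}\label{w3}
D_\cE(t):=\cE(t+)-e(U(t))\ge r\|\cR(t)\|\quad\mbox{for a.a. }t>0.
\end{equation}
\end{enumerate}
It is \emph{maximal dissipative} if there are no $T\ge0$, $\delta>0$, and
dissipative solution $(\widetilde U,\widetilde\cE)$ such that
\begin{equation}\label{w4}
(\widetilde U,\widetilde\cE)=(U,\cE)\ \mbox{on }[0,T],\qquad
\widetilde\cE<\cE\ \mbox{on }(T,T+\delta).
\end{equation}
\end{Definition}
\end{mdframed}

\begin{Remark}\label{wR}
These are Definitions 2.1 and 2.5 of \cite{FJL}, except that $r$ is left free.
The value printed there is
$\min\{\frac12,\frac{d\gamma}{\gamma-1}\}=\frac12$, whereas the defect measures
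of \cite{BFH} lead to $r_0$. The two agree exactly when
$\gamma\le1+\frac2d$. By treating every $r>0$ we cover both.
\end{Remark}

\section{Continuation by separation}
\label{c}

Fix $K>0$ and $U_0\in B_K$. We look for a common zero of the affine functionals
\begin{equation}\label{c1}
L_\Phi(U,\bS)=\pair{U_0}{\Phi(0)}+\int_0^\infty\left(\pair{U}{\partial_t\Phi}
+\int_\Omega\vm\cdot\Grad\psi\dx
+\int_{\Ov\Omega}\Grad\bfphi:\D\bS\right)\dt,
\end{equation}
which depend linearly on the test function $\Phi$.

\subsection{One test function}

\begin{Lemma}[{\bf Maximizing trajectory}]\label{cL1}
For every test function $\Phi$ there is a Borel function $V=V(t,x)$ such that
$V(t)\in B_K$ for all $t\ge0$ and
\[
L_\Phi(V,\bF(V)\dx)\le0.
\]
\end{Lemma}

\begin{proof}
{\bf Step 1: The flux term.}
For $z=(\psi,\bfphi)\in\R^{1+d}$ put
\[
h=\psi+\frac12|\bfphi|^2,\qquad
\vr_z=\Big(\frac{\gamma-1}{a\gamma}\,h^+\Big)^{\frac1{\gamma-1}},\qquad
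W(z)=(\vr_z,\vr_z\bfphi).
\]
We have $P'(\vr_z)=h^+$ and, for $\vr>0$,
\[
U\cdot z-E(U)=\vr h-P(\vr)-\frac{|\vm-\vr\bfphi|^2}{2\vr}.
\]
Therefore
\begin{equation}\label{c2}
U\cdot z-E(U)\le W(z)\cdot z-E(W(z))\quad\mbox{for all }U\in\R^{1+d}.
\end{equation}
Moreover, $p(\vr_z)$ is a $C^1$ function of $h\in\R$ with derivative $\vr_z$.
Thus $(\vr,\vm)=W(\Phi)$ satisfies
\[
\vm\cdot\Grad\psi+\bF(\vr,\vm):\Grad\bfphi
=\vr\,\bfphi\cdot\Grad h+p(\vr)\Div\bfphi=\Div\big(p(\vr)\bfphi\big).
\]
We apply this to $\lambda\Phi$, divide by $\lambda$, and use
$\bfphi\cdot\vn=0$. At every time $t$,
\begin{equation}\label{c4}
\int_\Omega\Big[\vm\cdot\Grad\psi+\bF(\vr,\vm):\Grad\bfphi\Big]\dx=0
\quad\mbox{if }(\vr,\vm)=W(\lambda\Phi(t)),\ \lambda>0.
\end{equation}

\noindent{\bf Step 2: Choice of $V$.}
The function $g(t,\lambda)=e\big(W(\lambda\Phi(t))\big)$ is continuous on
$[0,\infty)^2$, and $g(t,0)=0$. Let $\lambda(t)>0$ be the smallest solution of
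$g(t,\lambda)=K$, with $\lambda(t)=\infty$ if there is none. Since $\{g=K\}$ is
closed, $\lambda(\cdot)$ is l.s.c. Hence
\[
V(t)=\begin{cases}W(\lambda(t)\Phi(t))&\mbox{if }\lambda(t)<\infty,\\
0&\mbox{otherwise}\end{cases}
\]
is a Borel function with $V(t)\in B_K$. We claim that
\begin{equation}\label{c5}
\pair{V(t)}{\Phi(t)}=\sigma(t):=\sup_{U\in B_K}\pair{U}{\Phi(t)}.
\end{equation}
If $\lambda(t)<\infty$, integration of \eqref{c2} gives
$\lambda(t)\pair{U-V(t)}{\Phi(t)}\le e(U)-K\le0$ for $U\in B_K$. If
$\lambda(t)=\infty$, then $g(t,\cdot)<K$. By Fatou's lemma,
$\lambda\psi+\frac12\lambda^2|\bfphi|^2$ cannot tend to $+\infty$ with $\lambda$
on a subset of $\Omega$ of positive measure. So $\bfphi(t)=0$ and $\psi(t)\le0$,
and both sides of \eqref{c5} vanish.

\medskip
\noindent{\bf Step 3: The time derivative.}
As $B_K$ is bounded in $L^1$, the function $\sigma$ is Lipschitz, and it
vanishes for large $t$. By \eqref{c5}, the function
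$s\mapsto\sigma(s)-\pair{V(t)}{\Phi(s)}$ is non-negative and equals zero at
$s=t$. Hence $\sigma'(t)=\pair{V(t)}{\partial_t\Phi(t)}$ at every $t>0$ where
$\sigma$ is differentiable. The flux term vanishes by \eqref{c4}, or trivially
if $V(t)=0$. Since $U_0\in B_K$, we obtain
\[
L_\Phi(V,\bF(V)\dx)=\pair{U_0}{\Phi(0)}+\int_0^\infty\sigma'(t)\dt
=\pair{U_0}{\Phi(0)}-\sigma(0)\le0. \qedhere
\]
\end{proof}

\subsection{All test functions}

The space
\[
X=L^\infty(0,\infty;L^q(\Omega;\R^{1+d}))\times
L^\infty_{\rm weak-(*)}(0,\infty;\mathcal{M})
\]
is the dual of the separable space
$L^1\big(0,\infty;L^{q'}(\Omega;\R^{1+d})\times
C(\Ov\Omega;\R^{d\times d}_{\rm sym})\big)$. We give it the weak-$(*)$
topology, in which each $L_\Phi$ is continuous. Let $\cC$ consist of those
$(U,\bS)\in X$ that satisfy, for a.a.\ $t$,
\begin{equation}\label{c6}
e(U(t))\le K,\qquad \bS(t)\ge\bF(U(t))\dx,\qquad
\int_\Omega G(U(t))\dx+r_0\|\bS(t)\|\le K.
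\end{equation}
In terms of $\cR=\bS-\bF(U)\dx$, the last two conditions say that $\cR\ge0$ and
$e(U)+r_0\|\cR\|\le K$. In particular, $\cC$ contains all the pairs
$(V,\bF(V)\dx)$ of Lemma \ref{cL1}.

\begin{Lemma}[{\bf Compactness}]\label{cL2}
The set $\cC$ is convex and compact.
\end{Lemma}

\begin{proof}
The set is convex and bounded, because $E$ and the functions \eqref{w1} are
convex and non-negative. By the Banach--Alaoglu theorem and the metrizability of
bounded sets, it remains to show that the limit $(U,\bS)$ of a sequence
$(U_n,\bS_n)\in\cC$ lies in $\cC$.

We have $U_n\to U$ weakly in $L^q(\exp(-t)\dt\dx)$. By Mazur's lemma, after
passing to convex combinations of the tails of $(U_n,\bS_n)$ and to a
subsequence, we may assume $U_n\to U$ a.e. Fatou's lemma gives $e(U(t))\le K$
for a.a.\ $t$, so $E(U)<\infty$ a.e. Let $0\le\chi\in C_c(0,\infty)$,
$0\le\zeta\in C(\Ov\Omega)$, and $\xi\in\R^d$. Integrate the second inequality
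in \eqref{c6} against $\chi\zeta\,\xi\otimes\xi$, and the third against $\chi$.
The terms containing $\bS_n$ converge, and Fatou's lemma applies to those
containing $U_n$, as the functions \eqref{w1} are non-negative and l.s.c. So the
integrated inequalities hold for $(U,\bS)$. Taking $\chi$ arbitrary and
$\zeta$, $\xi$ in countable dense sets, we recover \eqref{c6}.
\end{proof}

\begin{mdframed}
\begin{Proposition}[{\bf Continuation}]\label{cP}
Let $K>0$ and $U_0\in B_K$. The field equations have a solution $(U,\cR)$ such
that $U:[0,\infty)\to B_K$ is weakly continuous in $L^q$, $U(0)=U_0$, and
\begin{equation}\label{c7}
e(U(t))+r_0\|\cR(t)\|\le K\quad\mbox{for a.a. }t>0.
\end{equation}
\end{Proposition}
\end{mdframed}

\begin{proof}
Given test functions $\Phi_1,\dots,\Phi_n$, the image of $\cC$ under
$(L_{\Phi_1},\dots,L_{\Phi_n})$ is a compact convex subset of $\R^n$. If it
missed the origin, there would be $c\in\R^n$ with $\sum c_iL_{\Phi_i}>0$ on
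$\cC$. This contradicts Lemma \ref{cL1} for $\Phi=\sum c_i\Phi_i$. The compact
sets $\cC\cap\{L_\Phi=0\}$ thus have the finite intersection property, and some
$(U,\bS)\in\cC$ satisfies $L_\Phi(U,\bS)=0$ for all $\Phi$. We set
$\cR=\bS-\bF(U)\dx$, so that \eqref{c7} holds.

It remains to choose the representative of $U$. Taking $\Phi=\chi(t)\phi(x)$
with $\phi\in C_c^\infty(\Omega;\R^{1+d})$, we see that $\pair{U(t)}{\phi}$
agrees a.e.\ with a Lipschitz function whose initial value is
$\pair{U_0}{\phi}$. Countably many such $\phi$ are dense in $L^{q'}$, and $B_K$
is weakly compact. After a change on a null set of times, $U$ is therefore
weakly continuous with values in $B_K$, and $U(0)=U_0$. It is continuous in
$W^{-\ell,2}$, into which $L^q$ embeds compactly. Finally, multiplying $\Phi$ by
cut-off functions that approach the indicator of $[0,\tau_2]$, we get
\eqref{w2} for $\tau_1=0$. The general case follows by subtraction.
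\end{proof}

\section{Regularity of maximal dissipative solutions}
\label{d}

\subsection{Small Reynolds stress}

The next lemma is needed only if $r>r_0$, cf.\ Remark \ref{wR}.

\begin{Lemma}[{\bf Small stress}]\label{dL}
For any $\ep>0$, Proposition \ref{cP} remains true with \eqref{c7} replaced by
$\|\cR(t)\|\le\ep$ for a.a.\ $t>0$.
\end{Lemma}

\begin{proof}
Choose an integer $N\ge1$ with $\eta:=K/N\le r_0\ep$. We prove the assertion for
the balls $B_{n\eta}$, $n=0,\dots,N$, by induction. For $n=0$, take the zero
solution. For $n\ge1$, take the solution given by Proposition \ref{cP} for
$B_{n\eta}$. As long as it stays outside $B_{(n-1)\eta}$, inequality \eqref{c7}
gives $r_0\|\cR\|\le\eta$ a.e. If it ever meets this weakly closed set, it does
so at a first time, from which we continue by the induction hypothesis.
\end{proof}

\begin{Remark}
For $r\le r_0$, the successive levels $n\eta$ form a total energy with defect at
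most $\eta$. This recovers \cite[Theorem 3.1]{FJL}, which is proved there by
Zorn's lemma. An abstract version of that theorem can be found in \cite{ELS}.
\end{Remark}

\subsection{Vanishing of the energy defect}

We conclude with the restart argument of \cite{FJL}.

\begin{mdframed}
\begin{Theorem}[{\bf Maximal dissipative solutions are weak solutions}]
\label{dT}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $\gamma>1$, and $r>0$.
Every maximal dissipative solution $(\vr,\vm,\cE)$ satisfies
\[
\cE(t+)=\int_\Omega E(\vr,\vm)(t,\cdot)\dx\quad\mbox{for all }t\ge0.
\]
Consequently, its Reynolds stress vanishes, and $(\vr,\vm)$ is a weak solution
of \eqref{i1}--\eqref{i3} whose energy is non-increasing.
\end{Theorem}
\end{mdframed}

\begin{proof}
Fix $T\ge0$. By \eqref{w3}, $U(t)\in B_{\cE(T+)}$ for a.a.\ $t>T$. This ball is
compact in $W^{-\ell,2}$, so $e(U(T))\le\cE(T+)$ by continuity.

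Suppose the inequality is strict, and choose $e(U(T))<K<K'<\cE(T+)$. There is a
solution $(\widehat U,\widehat\cR)$ of the field equations with
\[
\widehat U(0)=U(T),\qquad
e(\widehat U(t))+r\|\widehat\cR(t)\|\le K'\quad\mbox{for a.a. }t>0.
\]
It is given by Proposition \ref{cP} if $r\le r_0$, and by Lemma \ref{dL} with
$\ep=(K'-K)/r$ otherwise. Define
\[
(\widetilde U,\widetilde\cR,\widetilde\cE)(t)=
\begin{cases}
(U(t),\cR(t),\cE(t))&\mbox{for }t\le T,\\
(\widehat U(t-T),\widehat\cR(t-T),K')&\mbox{for }t>T.
\end{cases}
\]
The field equations and \eqref{w3} hold, and $\widetilde\cE$ is left-continuous
and non-increasing. So $(\widetilde U,\widetilde\cE)$ is a dissipative solution.
Since $K'<\cE(T+)$, it satisfies \eqref{w4} for small $\delta>0$, contrary to
maximality. Hence $D_\cE(T)=0$ for every $T\ge0$, and \eqref{w3} gives $\cR=0$.
\end{proof}

\begin{Remark}[{\bf Other pressure laws}]
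We have used only the following properties of the pressure. The potential
$P\in C^1[0,\infty)$ is strictly convex, $P(0)=P'(0)=0$, and
$P\ge c\vr^\gamma-C$ for some $c>0$, $\gamma>1$. The functions $p=\vr P'-P$ and
$P-\underline a p$ are convex and non-negative for some $\underline a>0$. In this
generality, one takes $r_0=\min\{\frac12,\underline a/d\}$ and
$\vr_z=(P')^{-1}(h^+)$. Then $p(\vr_z)$ is the Legendre transform of $P$ at $h$,
so its derivative is again $\vr_z$.

The laws of \cite[Remark 2.2]{FJL}, with $P$ normalized by $P'(0)=0$, are of
this kind. Indeed, they satisfy $\Ov a p''\ge P''=p'/\vr>0$, so that
$\vr^{-1/\Ov a}p'(\vr)$ is non-decreasing. Hence $p'(0)=0$, the normalization is
possible, and one may take $\gamma=1+1/\Ov a$.
\end{Remark}

\section{Conclusion}

The maximal dissipation theorem follows from two properties of the Euler system.
The first is the convexity of the energy and of the functions \eqref{w1}, which
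reduces the construction of a competitor to a single test function. The second
is the identity \eqref{c4}, which settles that case explicitly. The argument does
not address whether maximal dissipative solutions exist for general data.

\begin{thebibliography}{99}

\bibitem{Arm}
V.~Armegioiu.
A converse to the relative energy inequality for incompressible Euler flows.
arXiv:2612.45491.

\bibitem{BFH}
D.~Breit, E.~Feireisl, and M.~Hofmanov\'a.
Solution semiflow to the isentropic Euler system.
{\em Arch. Ration. Mech. Anal.}, 235:167--194, 2020.

\bibitem{Bre}
Y.~Brenier.
The initial value problem for the Euler equations of incompressible fluids
viewed as a concave maximization problem.
{\em Comm. Math. Phys.}, 364:579--605, 2018.

\bibitem{Daf}
C.~M.~Dafermos.
The entropy rate admissibility criterion for solutions of hyperbolic
conservation laws.
{\em J. Differential Equations}, 14:202--212, 1973.

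\bibitem{DLS}
C.~De~Lellis and L.~Sz\'ekelyhidi, Jr.
On admissibility criteria for weak solutions of the Euler equations.
{\em Arch. Ration. Mech. Anal.}, 195:225--260, 2010.

\bibitem{DiP}
R.~J.~DiPerna.
Measure-valued solutions to conservation laws.
{\em Arch. Ration. Mech. Anal.}, 88:223--270, 1985.

\bibitem{EL}
T.~Eiter and R.~Lasarzik.
Existence of energy-variational solutions to hyperbolic conservation laws.
{\em Calc. Var. Partial Differential Equations}, 63, 2024. arXiv:2211.12307.

\bibitem{ELS}
T.~Eiter, R.~Lasarzik, and M.~\'Sliwi\'nski.
Existence and selection of solutions in the energy-variational framework with
applications in fluid dynamics.
arXiv:2601.20455.

\bibitem{Fei}
E.~Feireisl.
The Euler system of gas dynamics.
arXiv:2603.29619.

\bibitem{FJL}
E.~Feireisl, A.~J\"ungel, and M.~Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a.
Maximal dissipation and well-posedness of the Euler system of gas dynamics.
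arXiv:2501.05134.

\bibitem{FLY}
E.~Feireisl, M.~Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a, and C.~Yu.
Oscillatory approximations and maximum entropy principle for the Euler system of
gas dynamics.
arXiv:2505.02070.

\bibitem{God}
S.~K.~Godunov.
An interesting class of quasilinear systems.
{\em Dokl. Akad. Nauk SSSR}, 139:521--523, 1961.

\bibitem{Las}
R.~Lasarzik.
On the existence of weak solutions in the context of multidimensional
incompressible fluid dynamics.
arXiv:2104.09901.

\bibitem{MS}
P.~Milgrom and I.~Segal.
Envelope theorems for arbitrary choice sets.
{\em Econometrica}, 70:583--601, 2002.

\bibitem{Vor}
D.~Vorotnikov.
A unified duality framework for barotropic, quantum and Korteweg fluids.
arXiv:2602.18917.

\end{thebibliography}

\end{document}
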